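\documentclass[12pt,reqno]{amsart}
\newcommand{\Cset}{\mathbb{C}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\hPab}{\hat{P}^{(\alpha,\beta)}}
\newcommand{\hLk}{\hat{L}^{(k)}}
\newcommand{\lspan}{\operatorname{span}}
\newcommand{\dom}{\operatorname{dom}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]

\begin{document}
\title[A short proof of the $X_1$ classification]{A short proof of the
  classification of $X_1$ orthogonal polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We give a short, self-contained proof of the theorem of
  G\'omez-Ullate, Kamran and Milson that characterizes the
  $X_1$-Jacobi and $X_1$-Laguerre polynomials among the
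  Sturm-Liouville polynomial systems starting in degree one. The
  linear eigenfunction reduces the operator to two unknown
  coefficients. The first has no poles, and any one pole of the second
  determines the span of the eigenpolynomials and the form of the
  operator. No classification of invariant subspaces or flags is
  needed, and self-adjointness is obtained without limit-point and
  limit-circle analysis. The proof also isolates a case that has to be
  added to the original statement: a classical system multiplied by a
  linear factor.
\end{abstract}
\maketitle

\section{Introduction}

A theorem of Routh and Bochner \cite{Routh,Bo} says that an eigenvalue
equation
\begin{equation}\label{eq:T}
  T(y):=p(x)y''+q(x)y'+r(x)y=\lambda y
\end{equation}
can have a polynomial solution of each degree $0,1,2,\dots$ only if
$p,q,r$ are polynomials of degrees at most $2,1,0$. Such an operator
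is said to be of \emph{Bochner type}. Orthogonality with respect to a
positive weight then singles out the families of Hermite, Laguerre and
Jacobi \cite{Lesky}.

G\'omez-Ullate, Kamran and Milson \cite{GKM} discovered that two more
complete orthogonal families, the $X_1$-Jacobi and $X_1$-Laguerre
polynomials, appear when the degrees are $1,2,3,\dots$, and that these
are essentially the only new ones. Their theorem began the study of
exceptional orthogonal polynomials. Solvable potentials for these
families and examples with more missing degrees soon followed
\cite{Q,OS}, and all exceptional systems are now known to be Darboux
transforms of classical ones \cite{GGM}.

The proof in \cite{GKM} depends on the projective classification of
codimension one polynomial subspaces in \cite{GKMsub}. The shortest
route that we know is the later one of \cite[Section 3]{GKMflag}.
There the flag of eigenpolynomials is brought to one of three normal
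forms, and two of these are discarded, one by hypothesis and the other
by a case analysis of homogeneous components of $T$. The operators
that preserve the remaining flag are quoted from earlier work. The
analytic part is quoted from \cite{GKM}, where five canonical forms of
$p$ are examined and completeness is proved separately for the two
families. The self-adjoint boundary conditions are studied in
\cite{EvJ,EvL,LLSW} through the limit-point and limit-circle
classification, with subcases that depend on the parameters.

The proof given here starts from the linear eigenfunction $x-c$ rather
than from the flag. If its eigenvalue is taken to be zero, then
\begin{equation}\label{eq:ps}
  T(y)=p\,y''+s\,A(y),\qquad A(y):=(x-c)y'-y,
\end{equation}
with $s=-r$. A pigeonhole argument shows that $p$ is a polynomial, and
the classification then comes down to one observation:
\begin{quote}
  \textit{Since $sA(y)$ is a polynomial for every eigenpolynomial $y$,
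    a pole $b$ of $s$ forces $A(y)(b)=0$. The eigenpolynomials span a
    hyperplane, so this is its equation.}
\end{quote}
Applying $T$ to $(x-b)^2$ and $(x-b)^3$ now gives $s$, and the same
computation yields the existence of the two families. The Wronskian
$A$ also gives a direct proof of self-adjointness, for both families
and all parameter values at once. Finally, the five canonical forms are
not needed, because $p$ must vanish at each finite endpoint.

Several ingredients are borrowed. The use of Cramer's rule comes from
\cite{GKMsub}. The fact that $p$ has no poles is contained in the local
analysis of \cite[Section 3]{GKMconj} and \cite{GGM}. Our Lemma
\ref{lem:p} is a reduced form of the root counting used there and in
\cite{GKMflag}, which avoids determining the orders of vanishing that
occur. The operator $A$ is, up to a rational factor, the lowering
operator of \cite{GKM}, and the device of testing completeness and
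Green's identity on multiples of $(x-b)^2$ is taken from the same
paper. No result of these papers is assumed.

Section \ref{sec:def} states the theorem and explains the one
correction that it requires. Completeness is proved in Section
\ref{sec:complete}, the operators are classified in Section
\ref{sec:op}, and Section \ref{sec:proof} finishes the proof.

\section{Definitions and main results}\label{sec:def}

We write $\cP$ for the space of real polynomials and $\cP_n$ for those
of degree at most $n$. In a Sturm-Liouville problem on
$I=(x_1,x_2)$, $-\infty\le x_1<x_2\le\infty$, the coefficients of
\eqref{eq:T} are real and continuous on $I$, the coefficient $p$ has no
zero in $I$, and the weight $W>0$ satisfies $(pW)'=qW$. Boundary
conditions are imposed on the maximal domain, which consists of the
$y\in L^2(I,W\,dx)$ such that $y,y'$ are locally absolutely continuous
and $T(y)\in L^2(I,W\,dx)$. The terminology below follows \cite{GKM}.

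\begin{definition}
  A Sturm-Liouville problem is \emph{polynomial} (a PSLP) if it is
  self-adjoint, its spectrum is pure point and semi-bounded, and its
  eigenfunctions are polynomials. A sequence $\{y_n\}_{n\ge m}$ in
  $\cP$ with $\deg y_n=n$ is an \emph{$m$-OPS} if it is an orthogonal
  basis of $L^2(I,W\,dx)$. An $m$-OPS formed by the eigenfunctions of a
  PSLP is \emph{classical} if the operator is of Bochner type.
\end{definition}

For real numbers $b\neq c$ we put
\[ z=x-b,\qquad a=1/(c-b), \]
and, with $A$ as in \eqref{eq:ps},
\begin{align*}
  \cE^{a,b}&=\{y\in\cP: A(y)(b)=0\}=\{y\in\cP: y'(b)+ay(b)=0\}\\
  &=\lspan\{x-c,\,z^2,\,z^3,\dots\}.
\end{align*}
Let $\cE^{a,b}_n=\cE^{a,b}\cap\cP_n$. Both families arise from
operators of the form
\begin{equation}\label{eq:X1}
  T(y)=p\,y''+a\Big(\frac{2p}{z}-p'\Big)A(y),\qquad p\in\cP_2.
\end{equation}

\subsection{$X_1$-Jacobi polynomials}
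Let
\begin{equation}\label{eq:ab}
  \alpha,\beta>-1,\qquad \alpha\ne\beta,\qquad \alpha\beta>0,
\end{equation}
and take $I=(-1,1)$, $p=x^2-1$ and
\[
  a=\frac{\beta-\alpha}{2},\qquad b=\frac{\beta+\alpha}{\beta-\alpha},
  \qquad c=\frac{\beta+\alpha+2}{\beta-\alpha}.
\]
By \eqref{eq:ab}, $|b|>1$ and $|c|>1$. The operator \eqref{eq:X1} and
its weight are
\[
  T_{\alpha,\beta}(y)=(x^2-1)y''+2a\,\frac{bx-1}{x-b}\,A(y),\qquad
  W=\frac{(1-x)^\alpha(1+x)^\beta}{(x-b)^2}.
\]

\begin{definition}
  The \emph{$X_1$-Jacobi polynomials} $\hPab_n$, $n\ge1$, result from
  orthogonalizing $x-c,z^2,z^3,\dots$ in $L^2(I,W\,dx)$. The
  \emph{$X_1$-Jacobi problem} is $T_{\alpha,\beta}(y)=\lambda y$ with
  \[
    \lim_{x\to1^-}(1-x)^{\alpha+1}A(y)=
    \lim_{x\to-1^+}(1+x)^{\beta+1}A(y)=0.
  \]
\end{definition}

\subsection{$X_1$-Laguerre polynomials}
Let $k>0$, and take $I=(0,\infty)$, $p=-x$, $a=-1$, $b=-k$ and
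$c=-k-1$. The operator \eqref{eq:X1} and its weight are
\[
  T_k(y)=-xy''+\frac{x-k}{x+k}\,A(y),\qquad
  W=\frac{x^ke^{-x}}{(x+k)^2}.
\]

\begin{definition}
  The \emph{$X_1$-Laguerre polynomials} $\hLk_n$, $n\ge1$, result from
  orthogonalizing $x-c,z^2,z^3,\dots$ in $L^2(I,W\,dx)$. The
  \emph{$X_1$-Laguerre problem} is $T_k(y)=\lambda y$ with
  \[
    \lim_{x\to0^+}x^{k+1}e^{-x}A(y)=
    \lim_{x\to\infty}x^{k+1}e^{-x}A(y)=0.
  \]
\end{definition}

Normalizing constants play no role here, and each eigenpolynomial is
understood up to a non-zero factor. The following is
\cite[Theorem 2.1]{GKM}, with alternative (b) added.

\begin{thm}\label{thm:main}
  The $X_1$-Jacobi and $X_1$-Laguerre problems are PSLPs. The sequences
  $\{\hPab_n\}$ and $\{\hLk_n\}$ are $1$-OPSs, they exhaust the
  eigenfunctions of these problems, and for $n\ge1$
  \begin{equation}\label{eq:eig}
    \begin{aligned}
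      T_{\alpha,\beta}\hPab_n&=(n-1)(\alpha+\beta+n)\,\hPab_n,\\
      T_k\hLk_n&=(n-1)\,\hLk_n.
    \end{aligned}
  \end{equation}
  Conversely, let the eigenpolynomials $\{y_n\}_{n\ge1}$ of a PSLP form
  a $1$-OPS. Then one of the following holds:
  \begin{enumerate}
  \item[(a)] $\{y_n\}$ is classical;
  \item[(b)] $y_n=(x-c)u_{n-1}$, where $c$ is real and
    $\{u_n\}_{n\ge0}$ is a classical $0$-OPS;
  \item[(c)] after an affine change of $x$, $\{y_n\}$ is an
    $X_1$-Jacobi or an $X_1$-Laguerre sequence.
  \end{enumerate}
\end{thm}

Two remarks relate this statement to the original one.
\begin{enumerate}
\item[i)] The converse is false without (b). Let $u_n$ be the Legendre
  polynomials. Multiplication by $x-2$ carries the Legendre problem
  unitarily to a PSLP on $(-1,1)$ with weight $(x-2)^{-2}$, whose
  eigenfunctions $(x-2)u_{n-1}$ form a $1$-OPS. Its coefficient
  $q=2x-2(x^2-1)/(x-2)$ has a pole, so (a) fails. The eigenfunctions
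  have a common zero, while $x-c$ and $z^2$ have none, so (c) fails
  too. In \cite{GKMflag,GKMconj} such systems are set aside as
  \emph{imprimitive}. If common factors are excluded, or if systems
  that differ by a common factor are identified, Theorem
  \ref{thm:main} gives exactly the list in \cite{GKM}.
\item[ii)] In \cite{GKM} the weight of an OPS is also required to have
  finite moments. The two weights above clearly do. We do not need this
  hypothesis for the converse, which therefore also covers classical
  systems such as $\{L_n^{(-1)}\}_{n\ge1}$, with weight $x^{-1}e^{-x}$
  \cite{ELW}.
\end{enumerate}

The algebraic part of the converse is the next theorem. Apart from case
(b), it is the extension of Bochner's theorem given in \cite{GKMsub}.

\begin{thm}\label{thm:op}
  Let $T$ be as in \eqref{eq:T}, and suppose that
  $T(y_n)=\lambda_ny_n$ with $y_n\in\cP$ and $\deg y_n=n$ for all
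  $n\ge1$. Write $y_1=x-c$, subtract a constant from $T$ so that
  $\lambda_1=0$, and put $V=\lspan\{y_n\}$. Then $p,q,r$ are rational,
  and one of the following holds:
  \begin{enumerate}
  \item[(a)] $T$ is of Bochner type;
  \item[(b)] $r$ has a pole at $c$, $V=(x-c)\cP$, and
    $u\mapsto(x-c)^{-1}T((x-c)u)$ is of Bochner type;
  \item[(c)] for some real $b\ne c$, $V=\cE^{a,b}$ and $T$ has the form
    \eqref{eq:X1} with $p(b)\ne0$.
  \end{enumerate}
\end{thm}

\section{Completeness of the $X_1$ polynomial sequences}
\label{sec:complete}

The textbook Fourier transform argument applies to both weights.

\begin{prop}\label{prop:complete}
  The $X_1$-Jacobi and $X_1$-Laguerre sequences are $1$-OPSs.
\end{prop}

\begin{proof}
  Each sequence is orthogonal and spans $\cE^{a,b}\supset z^2\cP$. If
  $f\in L^2(I,W\,dx)$ is orthogonal to it, then all moments of
  $g=z^2fW$ on $I$ vanish. By the Cauchy-Schwarz inequality
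  $e^{|x|/4}g$ is integrable. Hence $\int_Ie^{itx}g(x)\,dx$ is analytic
  for $|\operatorname{Im}t|<1/4$, with zero Taylor series at $t=0$. It
  vanishes identically, so $f=0$.
\end{proof}

\section{Proof of Theorem \ref{thm:op}}\label{sec:op}

We begin with a computation that is used in both directions of Theorem
\ref{thm:main}.

\begin{lem}\label{lem:inv}
  Let $b\ne c$ be real, $p\in\cP_2$, and $s=s_1+s_0/z$ with real
  constants $s_0,s_1$. The operator \eqref{eq:ps} preserves $\cE^{a,b}$
  if and only if
  \begin{equation}\label{eq:s}
    s_0=2a\,p(b),\qquad s_1=a\,p'(b),
  \end{equation}
  that is, if and only if it equals \eqref{eq:X1}. In that case
  $T-\lambda_n$ maps $\cE^{a,b}_n$ into $\cE^{a,b}_{n-1}$ for every
  $n\geq1$, where
  \begin{equation}\label{eq:lambda}
    \lambda_n=(n-1)\big(\tfrac12 np''+a\,p'(b)\big).
  \end{equation}
\end{lem}

\begin{proof}
  We have $T(x-c)=0$ and, for $n\ge2$,
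  \[
    T(z^n)=z^{n-2}\Big[n(n-1)p+(s_1z+s_0)\big((n-1)z-n/a\big)\Big].
  \]
  For $n\ge4$ this lies in $z^2\cP\subset\cE^{a,b}$. On $T(z^3)$ and
  $T(z^2)$ the functional $y'(b)+ay(b)$ takes the values
  \[
    \frac3a\big(2a\,p(b)-s_0\big)\qquad\text{and}\qquad
    \big(2a\,p(b)-s_0\big)+\frac2a\big(a\,p'(b)-s_1\big).
  \]
  Both vanish exactly when \eqref{eq:s} holds. This is \eqref{eq:X1},
  because $2p/z-p'=p'(b)+2p(b)/z$ for $p\in\cP_2$. Finally,
  $T(z^n)\in\cP_n$, and its coefficient of $z^n$ is \eqref{eq:lambda}.
\end{proof}

For the rest of this section we assume the hypotheses of Theorem
\ref{thm:op}, with the $y_n$ monic. The equation $T(x-c)=0$ says that
$q=-(x-c)r$, so $T$ has the form \eqref{eq:ps}. The equations
\[ p\,y_n''+s\,A(y_n)=\lambda_ny_n,\qquad n=2,3, \]
are a linear system for $p$ and $s$ with determinant
\[ y_2''A(y_3)-y_3''A(y_2)=-2x^3+\cdots. \]
The numerators in Cramer's rule have degrees at most $5$ and $3$. Hence
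$p$ and $s$ are real rational functions, and
\begin{equation}\label{eq:growth}
  p=O(x^2),\qquad s=O(1),\qquad x\to\infty.
\end{equation}
We may thus let $T$ act on $\Cset(x)$. It preserves the complex span
$V_\Cset$ of the $y_n$, which is a hyperplane in $\Cset[x]$.

\begin{lem}\label{lem:p}
  The coefficient $p$ belongs to $\cP_2$.
\end{lem}

\begin{proof}
  By \eqref{eq:growth} it is enough to exclude a pole $b\in\Cset$ of
  $p$. Given one, put $z=x-b$ and let $d\ge3$ be the highest order of a
  pole at $b$ among $p/z^2$, $q/z$ and $r$. Then
  \[
    T(z^n)=\chi(n)z^{n-d}+O(z^{n-d+1}),
  \]
  where $\chi$ is a non-zero polynomial of degree at most two. So if
  $f$ has order $n$ at $b$ and $\chi(n)\neq0$, then $T(f)$ has order
  $n-d$.

  The three pairs $\{j,j+d\}$, $j=0,1,2$, are disjoint, so one of them
  contains no root of $\chi$. For this $j$, the hyperplane $V_\Cset$
  contains a non-zero combination $f$ of $z^j$ and $z^{j+d}$. Then
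  $T(f)$ or $T(T(f))$ has order $j-d<0$ at $b$. This is impossible,
  since both are polynomials.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:op}]
  If $s$ has no pole, it is constant by \eqref{eq:growth}, and (a)
  holds. Otherwise let $b\in\Cset$ be a pole of $s$, and put $z=x-b$.
  For $y\in V_\Cset$, Lemma \ref{lem:p} shows that $sA(y)=T(y)-py''$ is
  a polynomial, so $A(y)(b)=0$. Since $V_\Cset$ is a hyperplane and
  $A(1)=-1$,
  \[ V_\Cset=\{y\in\Cset[x]:A(y)(b)=0\}. \]

  If $b=c$, this says that $V=z\cP$. The operator
  \[ z^{-1}T(zu)=p\,u''+(2p/z+sz)\,u' \]
  has the eigenfunction $y_2/z$ of degree one, so its coefficient of
  $u'$ lies in $\cP_1$. This is (b).

  If $b\ne c$, we use $z^2,z^3\in V_\Cset$. The polynomials
  \[
    A(z^2)=z\big(z-2(c-b)\big),\qquad A(z^3)=z^2\big(2z-3(c-b)\big)
  \]
  have greatest common divisor $z$, and their products with $s$ are
  polynomials. Hence $zs$ is a polynomial, and \eqref{eq:growth} gives
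  $s=s_1+s_0/z$ with $s_0\ne0$. As the only pole of a real rational
  function, $b$ is real. Thus $V=\cE^{a,b}$, and Lemma \ref{lem:inv}
  gives (c), with $p(b)=s_0/(2a)\ne0$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

For the operator \eqref{eq:X1} we have $q=(2p/z-p')(az-1)$, so the
equation $(pW)'=qW$ reads
\begin{equation}\label{eq:pearson}
  \frac{W'}{W}=\frac{a(2p-zp')}{p}-\frac2z.
\end{equation}
For $p=x^2-1$ on $(-1,1)$ and for $p=-x$ on $(0,\infty)$ its solutions
are, respectively, the multiples of
\begin{equation}\label{eq:weights}
  \frac{(1-x)^{a(b-1)}(1+x)^{a(b+1)}}{z^2}\qquad\text{and}\qquad
  \frac{x^{ab}e^{ax}}{z^2}.
\end{equation}
These agree with the weights of Section \ref{sec:def}. We shall also
use Green's identity
\begin{equation}\label{eq:green}
  \int_I\big(T(f)g-fT(g)\big)W\,dx=\Big[pW(f'g-fg')\Big]_{x_1}^{x_2}.
\end{equation}
For $f,g$ in the maximal domain the integral converges absolutely, so
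the bracket has a finite limit at each endpoint.

\subsection*{Forward statement of Theorem \ref{thm:main}}
Let $T$ be $T_{\alpha,\beta}$ or $T_k$, and let $y_n$ be the
corresponding $X_1$ polynomials. The right side of \eqref{eq:green}
vanishes for polynomials, so $T$ is symmetric on $\cE^{a,b}$. By Lemma
\ref{lem:inv}, $T(y_n)-\lambda_ny_n$ lies in the invariant subspace
$\cE^{a,b}_{n-1}$. By symmetry it is also orthogonal to that subspace,
so it is zero. With \eqref{eq:lambda} this proves \eqref{eq:eig}. Note
that $0=\lambda_1<\lambda_2<\cdots\to\infty$.

By Proposition \ref{prop:complete} the $y_n$ are an orthogonal basis.
Let $H$ be the self-adjoint operator that is diagonal in this basis,
with $Hy_n=\lambda_ny_n$. Its spectrum consists of the simple
eigenvalues $\lambda_n$. It remains to prove that $H$ is the
restriction of $T$ to the domain $\cD$ defined by the boundary
conditions.

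Put $\phi=x-c$, which has no zero in $I$, and
\[ J(y)=pWA(y)=pW\phi^2\,(y/\phi)'. \]
Since $(pW)'=s\phi W$ and $A(y)'=\phi y''$, we have
\begin{equation}\label{eq:J}
  J(y)'=\phi\,T(y)\,W.
\end{equation}
In both problems the boundary conditions say that $z^2J(y)\to0$ at
$x_1$ and $x_2$. They imply $J(y)\to0$, because $b\notin\bar I$.

Let $f\in\dom H$, and let $f_N$ be the partial sums of its expansion in
the $y_n$. Then $f_N\to f$ and $T(f_N)\to Hf$ in $L^2(I,W\,dx)$. By
\eqref{eq:J} and the Cauchy-Schwarz inequality, $J(f_N)$ converges
uniformly to
\[
  F(x)=\int_{x_1}^x\phi\,(Hf)\,W\,dt=-\int_x^{x_2}\phi\,(Hf)\,W\,dt,
\]
where the two integrals agree because $H\phi=0$. Therefore
$(f_N/\phi)'$ converges locally uniformly to $F/(pW\phi^2)$. It follows
that $f,f'$ are locally absolutely continuous and $J(f)=F$, so
$T(f)=Hf$ by \eqref{eq:J}. The function $F$ tends to zero at both
endpoints. If $x_2=\infty$ it does so exponentially there, since
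$|F(x)|^2\le\|Hf\|^2\int_x^\infty\phi^2W\,dt$. Hence $f\in\cD$.

Now let $f\in\cD$. Integrating \eqref{eq:J} shows that $T(f)$ is
orthogonal to $\phi$. As $\lambda_n\ge\lambda_2>0$ for $n\ge2$, we have
$T(f)=Hg$ for some $g\in\dom H\subset\cD$. Then $J(f-g)$ is constant by
\eqref{eq:J}, and zero by the boundary conditions. So $f-g$ is a
multiple of $\phi$, and $f\in\dom H$. This proves the forward
statement.

\subsection*{Converse statement of Theorem \ref{thm:main}}
Apply Theorem \ref{thm:op} to the operator of the given PSLP. Its case
(a) is alternative (a). In its case (b) we have $c\notin I$, since $r$
is continuous on $I$. Division by $x-c$ is unitary from
$L^2(I,W\,dx)$ onto $L^2(I,(x-c)^2W\,dx)$, and it turns the problem into
a PSLP of Bochner type with eigenpolynomials $u_{n-1}=y_n/(x-c)$. This
is alternative (b).

Suppose, then, that $T$ is given by \eqref{eq:X1} with $p(b)\ne0$, and
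that the $y_n$ span $\cE^{a,b}$. This description is preserved by
affine changes of $x$ and by multiplying $T$ by a non-zero constant. If
$b$ were in $\bar I$, then by \eqref{eq:pearson} the weight would be
comparable to $z^{-2}$ near $b$, and $x-c$ would not be square
integrable. So $b\notin\bar I$. In particular $I$ has a finite
endpoint, and after a reflection we may assume that $x_1$ is finite.

The operator $T$ is symmetric on the span of its eigenfunctions. Take
$f=z^2u$ and $g=z^2$ in \eqref{eq:green}, with $u\in\cP$. We find that
$z^4pWu'$ has the same finite limit at both endpoints. For $u'=1$ call
this limit $L$. For $u'=x-x_1$ the limit at $x_1$ is zero, so the limit
at $x_2$ is zero, which forces $L=0$. At a finite endpoint where
$p\ne0$, equation \eqref{eq:pearson} would give $z^4pW$ a non-zero
limit. Hence \emph{$p$ vanishes at every finite endpoint of $I$}.

If $I$ is bounded, we can therefore normalize to $I=(-1,1)$ and
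$p=x^2-1$. The weight is the first one in \eqref{eq:weights}, with
exponents $\alpha=a(b-1)$ and $\beta=a(b+1)$. Square integrability of
$z^2$ gives $\alpha,\beta>-1$. Moreover $\beta-\alpha=2a\ne0$ and
$\alpha\beta=a^2(b^2-1)>0$. Thus \eqref{eq:ab} holds and
$T=T_{\alpha,\beta}$.

If $I$ is unbounded, we normalize to $I=(0,\infty)$, so that $p(0)=0$.
Suppose that $\deg p=2$. Since $2p-zp'\in\cP_1$, equation
\eqref{eq:pearson} gives $W'/W=O(1/x)$, and so $W\ge x^{-N}$ for some
$N$ and all large $x$. This contradicts the square integrability of all
$z^n$, $n\ge2$. We may therefore take $p=-x$, and the weight is the
second one in \eqref{eq:weights}. Integrability at infinity requires
$a<0$, and rescaling $x$ and $T$ makes $a=-1$. Since $b\notin\bar I$,
the number $k=-b$ is positive, and $T=T_k$.

In either case the $X_1$ polynomials are a basis of $\cE^{a,b}$ made of
eigenfunctions of $T$ with distinct eigenvalues. So $y_n$ is a multiple
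of the one of degree $n$, which is alternative (c). \qed

\end{document}
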